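\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\weak}{\stackrel{w}{\longrightarrow}}

\title{The exact sampling condition for nonparametric inference\\ on L\'evy measures and copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional L\'evy process is observed at $n$ equidistant times with mesh $\Delta_n\to0$ over a horizon $k_n=n\Delta_n\to\infty$. B\"ucher and Vetter proved functional central limit theorems with rate $k_n^{-1/2}$ for the tail integrals and the Pareto--L\'evy copula under the condition $\sqrt{k_n}\Delta_n\to0$. We determine exactly for which sampling schemes such theorems are possible. If the tail integrals have H\"older smoothness $s$ away from the axes and the activity index is at most $\beta\in(0,2]$, the condition is $\sqrt{k_n}(\Delta_n/\log n)^{s/\beta}\to0$. It is sufficient for a spectral estimator which uses neither $s$ nor $\beta$, and it is necessary for every estimator. No moments and no joint L\'evy density are required.
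\end{abstract}

\section{Introduction}

Whether the components of a multivariate process tend to jump together is a central question in finance and insurance. For a L\'evy process the answer is contained in the L\'evy measure. The L\'evy copula of Cont and Tankov (2004) and Kallsen and Tankov (2006) extracts from this measure the part which does not depend on the margins. We work with the equivalent Pareto--L\'evy copula of Kl\"uppelberg and Resnick (2008) and Eder and Kl\"uppelberg (2012).

Let $X$ be a L\'evy process in $\R^d$ with triplet $(a,\Sigma,\nu)$, so that $\E e^{\ii\langle\xi,X_t\rangle}=e^{t\psi(\xi)}$ with
\begin{equation}\label{LK}
\psi(\xi)=\ii\langle a,\xi\rangle-\tfrac12\langle\xi,\Sigma\xi\rangle
+\int\bigl(e^{\ii\langle\xi,y\rangle}-1-\ii\langle\xi,y\rangle1_{\{|y|\le1\}}\bigr)\,\nu(dy).
\end{equation}
Throughout, $|\cdot|$ is the maximum norm. The data are the increments $Y_j=X_{j\Delta_n}-X_{(j-1)\Delta_n}$, $j=1,\dots,n$, and we always assume
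\begin{equation}\label{HF}
\Delta_n\to0,\qquad k_n=n\Delta_n\to\infty .
\end{equation}

B\"ucher and Vetter (2013) estimate the tail integral $U$ and the Pareto--L\'evy copula $\Gamma$ of a bivariate process by counting large increments. Their Theorems 4.2 and 4.6 state that the errors, multiplied by $\sqrt{k_n}$, converge weakly to Gaussian fields if $\sqrt{k_n}\Delta_n\to0$. This condition limits the horizon that can be used at a given frequency. It cannot be dropped for counting estimators, whose bias is in general of order $\Delta_n$.

The closest later result is due to Nickl, Rei\ss, S\"ohl and Trabs (2016) and concerns $d=1$. For a tail integral of smoothness $s$ they prove a Donsker theorem for a spectral estimator if $\sqrt{k_n}\Delta_n^{s/2}\to0$ and $\log^4(1/\Delta_n)=o(k_n)$. They assume more than four moments and a density bound for the law of the increments. In several dimensions, Palmes (2014) gives rates of convergence for L\'evy copulas at fixed $\Delta_n$, building on Neumann and Rei\ss{} (2009) and Nickl and Rei\ss{} (2012), and Steffen (2023) gives rates for the L\'evy density. We know of no limit theorem for $\Gamma$ beyond the range $\sqrt{k_n}\Delta_n\to0$. Nor do we know of a result, in any dimension, which identifies the restriction on \eqref{HF} that is really needed.

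This paper identifies that restriction. Let $s$ be the smoothness of the tail integrals, and let $\beta\in(0,2]$ bound the activity of $X$; the value $\beta=2$ is admissible for every L\'evy process. We show that the limit theorems of B\"ucher and Vetter can be achieved on the resulting class of processes \emph{if and only if}
\begin{equation}\label{cond}
b_n:=\sqrt{k_n}\,\Bigl(\frac{\Delta_n}{\log n}\Bigr)^{s/\beta}\longrightarrow0 .
\end{equation}
A single estimator works for all $s$ and $\beta$. Even for $d=1$, condition \eqref{cond} is weaker than that of Nickl et al.\ (2016), by a power of $n$ if $\beta<2$ and by a power of $\log n$ if $\beta=2$.

To reach \eqref{cond} we use frequencies at which the characteristic function of the increments tends to zero polynomially. The associated deconvolution kernel then has diverging total variation. It remains concentrated near the origin, however, and the modulus of continuity of the counting process compensates for its growth. The nonlinear terms are treated in the convolution algebra of finite measures, where a single degenerate $U$-process controls all of them. This is why no moments are needed.

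Section~\ref{sec:plc} introduces the quantities to be estimated and Section~\ref{sec:est} the estimators. The limit theorems are stated in Section~\ref{sec:weak} and their converse in Section~\ref{sec:nec}. Section~\ref{sec:disc} contains comparisons and examples, and Section~\ref{sec:conc} concludes. All proofs are given in the Appendix.

\section{Jump dependence and jump activity}\label{sec:plc}

Inequalities and maxima of vectors are understood componentwise, and $e_i$ is the $i$th unit vector. The tail integral of $\nu$ is
\[
U(x)=\nu(\{y:y\ge x\}),\qquad x\in\mathbb H=\bigl(\{-\infty\}\cup(0,\infty)\bigr)^d\setminus\{(-\infty,\dots,-\infty)\}.
\]
For a nonempty set $I\subset\{1,\dots,d\}$, the function $U_I$ on $(0,\infty)^I$ is obtained by setting $x_i=-\infty$ for $i\notin I$. The margins are $U_i=U_{\{i\}}$. Negative jumps are allowed, and the other orthants are covered by changing the signs of components.

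\begin{defi}
Suppose that each $U_i$ is a bijection of $(0,\infty)$. Put $q_i(t)=U_i^{-1}(1/t)$ for $t>0$, $q_i(0)=-\infty$ and $q(u)=(q_1(u_1),\dots,q_d(u_d))$. The \emph{Pareto--L\'evy copula} of $X$ is
\[
\Gamma(u)=U(q(u)),\qquad u\in[0,\infty)^d\setminus\{0\}.
\]
\end{defi}

How well jumps can be recovered from increments depends on the small-scale fluctuations of $X$. We measure these by the function
\[
\Phi(r)=r^{-2}\tr\Sigma+\int\bigl(1\wedge r^{-2}|y|^2\bigr)\,\nu(dy),\qquad r>0,
\]
which goes back to Pruitt (1981). Always $\Phi(r)\le\Phi(1)r^{-2}$ for $r\le1$. For $\beta<2$ we have $\Phi(r)=O(r^{-\beta})$ as $r\to0$ if $X$ is $\beta$-stable, and also if $\Sigma=0$ and the Blumenthal--Getoor index is smaller than $\beta$.

\section{Spectral estimation of tail integrals and Pareto--L\'evy copulas}\label{sec:est}

The counting estimator of B\"ucher and Vetter (2013) and its centered version are
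\[
U_n(x)=\frac1{k_n}\sum_{j=1}^n1_{\{Y_j\ge x\}},\qquad
\gamma_n(x)=\sqrt{k_n}\,\bigl(U_n(x)-\E U_n(x)\bigr),\qquad x\in[-\infty,\infty)^d .
\]
We look for an estimator with the same fluctuations $\gamma_n$ and a smaller bias. Let $\hat\varphi_n(\xi)=n^{-1}\sum_je^{\ii\langle\xi,Y_j\rangle}$. Fix an even $C^\infty$ function $\chi:\R^d\to[0,1]$ with $\chi(\xi)=1$ for $|\xi|\le1/4$ and $\chi(\xi)=0$ for $|\xi|\ge1/2$. Fix also $c_0\in(0,1]$ and $0<\kappa\le(700d^3)^{-1}$, and set
\[
m_n=\min(k_n,\Delta_n^{-1}),\qquad \tau_n=c_0m_n^{-\kappa}.
\]

\begin{defi}\label{def:est}
Call $h\in[1/n,\Delta_n^{1/2}]$ \emph{admissible} if $|\hat\varphi_n(\xi)|\ge\tau_n$ for all $|\xi|\le1/h$. Let $\hat h_n$ be the smallest admissible value, and put
\[
\hat\nu_n(y)=\frac1{(2\pi)^d\Delta_n}\int e^{-\ii\langle\xi,y\rangle}\chi(\hat h_n\xi)\log\hat\varphi_n(\xi)\,d\xi,
\qquad \hat U_n(x)=\int_{\{y\ge x\}}\hat\nu_n(y)\,dy .
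\]
Here $\log\hat\varphi_n$ is the continuous logarithm on $\{|\xi|\le1/\hat h_n\}$ which vanishes at $0$. If no value is admissible, put $\hat h_n=\Delta_n^{1/2}$ and $\hat\nu_n=0$. With $\hat U_{n,i}$ denoting the margins of $\hat U_n$, define
\[
\hat q_i(t)=\sup\{z>0:\hat U_{n,i}(z)\ge1/t\},\qquad
\hat\Gamma_n(u)=\hat U_n\bigl(\hat q_1(u_1),\dots,\hat q_d(u_d)\bigr),
\]
where $\sup\varnothing=0$ and $\hat q_i(0)=-\infty$.
\end{defi}

The Fourier transform of $\hat\nu_n$ is smooth, Hermitian and compactly supported. Hence $\hat\nu_n$ is a real Schwartz function, and the estimators are well defined.

\begin{rem}
The ingredients of Definition~\ref{def:est} have precedents. Van Es, Gugushvili and Spreij (2007) invert the continuous logarithm for compound Poisson data. Duval and Kappus (2019) select cut-offs by thresholding $|\hat\varphi_n|$, with a threshold close to $n^{-1/2}$; ours is much larger, so that the asymptotic variance is unaffected. In the presence of a Brownian part, frequencies of order $(\log n/\Delta_n)^{1/2}$ were used by Jacod and Rei\ss{} (2014) to estimate volatility.
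\end{rem}

\section{Weak convergence of the estimators}\label{sec:weak}

\begin{ass}\label{ass}
Let $s\ge1$ and $\beta\in(0,2]$, and let $\underline s$ be the largest integer strictly smaller than $s$.
\begin{itemize}
\item[(i)] For all $I$ and $\eta>0$, the partial derivatives of $U_I$ up to order $\underline s$ exist and are bounded on $[\eta,\infty)^I$. Those of order $\underline s$ are uniformly H\"older continuous there with exponent $s-\underline s$.
\item[(ii)] There is an $L<\infty$ such that $\Phi(r)\le Lr^{-\beta}$ for $0<r\le1$.
\item[(iii)] We have $s>1$, and each margin satisfies $U_i(0+)=\infty$ and $U_i'<0$ on $(0,\infty)$.
\end{itemize}
\end{ass}

Part (ii) is no restriction if $\beta=2$, and part (iii) is used for the copula only.

For $\eta>0$, let $T_\eta$ be the set of points of $\mathbb H$ whose finite coordinates are all at least $\eta$, and let $S_\eta=(\{0\}\cup[\eta,\infty))^d\setminus\{0\}$. We write $\|\cdot\|_T$ for the norm of $\ell^\infty(T)$, and $\weak$ for weak convergence in the sense of van der Vaart and Wellner (1996). By their Theorem 1.6.1, weak convergence for every $\eta$ implies weak convergence in the spaces used by B\"ucher and Vetter (2013). Points with a coordinate $+\infty$ are omitted here, because all processes vanish at such points.

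The first result holds for every sampling scheme \eqref{HF}.

\begin{prop}\label{prop:exp}
Let Assumption~\ref{ass}(i) hold and let $\eta>0$. There is a constant $C$ such that
\begin{equation}\label{expansion}
\bigl\|\sqrt{k_n}(\hat U_n-U)-\gamma_n\bigr\|_{T_\eta}\le C\sqrt{k_n}\,\hat h_n^{\,s}+o_P(1).
\end{equation}
If (ii) holds too, then $\hat h_n\le\max\{1/n,\,C(\Delta_n/\log m_n)^{1/\beta}\}$ with probability tending to one.
\end{prop}

\begin{theo}\label{theo:U}
Let Assumption~\ref{ass}(i), (ii) and condition \eqref{cond} hold. Then, for every $\eta>0$,
\[
\sqrt{k_n}\,(\hat U_n-U)\weak\mathbb B\qquad\text{in }\ell^\infty(T_\eta),
\]
where $\mathbb B$ is a tight centered Gaussian field with continuous paths and $\E[\mathbb B(x)\mathbb B(x')]=U(x\vee x')$.
\end{theo}

Our main positive result concerns the copula. We write $\dot\Gamma_i$ for its $i$th partial derivative.

\begin{theo}\label{theo:G}
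Let Assumption~\ref{ass}(i)--(iii) and condition \eqref{cond} hold. Then, for every $\eta>0$,
\[
\sqrt{k_n}\,(\hat\Gamma_n-\Gamma)\weak\mathbb G\quad\text{in }\ell^\infty(S_\eta),\qquad
\mathbb G(u)=\widetilde{\mathbb G}(u)+\sum_{i:\,u_i>0}u_i^2\,\dot\Gamma_i(u)\,\widetilde{\mathbb G}(u_ie_i),
\]
where $\widetilde{\mathbb G}=\mathbb B\circ q$ is a centered Gaussian field with covariance $\Gamma(u\vee u')$.
\end{theo}

For $d=2$, the fields $\mathbb B$ and $\mathbb G$ are those found by B\"ucher and Vetter (2013). The reduction of the bias therefore costs nothing in asymptotic variance.

\section{Necessity of the sampling condition}\label{sec:nec}

We now show that no other method can do without \eqref{cond}. An estimator is any random function whose values are measurable functions of $Y_1,\dots,Y_n$. It may depend on $s$ and $\beta$. The process which defeats it in the next theorem is a fixed one and does not vary with $n$.

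\begin{theo}\label{theo:low}
Let $s\ge1$ and $\beta\in(0,2]$, and suppose that $\limsup_nb_n>0$.
\begin{itemize}
\item[(a)] For every sequence of estimators $\tilde U_n$ there is a L\'evy process without negative jumps, satisfying Assumption~\ref{ass}(i) and (ii), for which $\sqrt{k_n}(\tilde U_n-U)$ does not converge weakly in $\ell^\infty(T_1)$ to any tight centered Gaussian field with continuous paths.
\item[(b)] If $d\ge2$ and $s>1$, the same is true for estimators $\tilde\Gamma_n$ of $\Gamma$ in $\ell^\infty(S_1)$, with a process satisfying Assumption~\ref{ass}(i)--(iii).
\item[(c)] If $\limsup_nb_n=\infty$, the processes in (a) and (b) can be chosen such that $\|\tilde U_n-U\|_{T_1}$ and $\|\tilde\Gamma_n-\Gamma\|_{S_1}$, respectively, are not $O_P(k_n^{-1/2})$.
\end{itemize}
\end{theo}

Together with Section~\ref{sec:weak}, this gives the characterization announced in the Introduction.

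\begin{cor}
Let $d\ge2$, $s>1$ and $\beta\in(0,2]$. There are estimators for which the conclusion of Theorem~\ref{theo:G} holds for all processes satisfying Assumption~\ref{ass} if and only if \eqref{cond} holds. The same equivalence is valid for Theorem~\ref{theo:U}, with $d\ge1$, $s\ge1$ and Assumption~\ref{ass}(i), (ii).
\end{cor}

\begin{rem}\label{rem:rate}
The estimator $\hat U_n$ remains rate optimal beyond the threshold. Suppose that $\Delta_n\le n^{-\eps}$ for some $\eps>0$. The proof of Theorem~\ref{theo:U} then gives
\[
\|\hat U_n-U\|_{T_\eta}=O_P\bigl(k_n^{-1/2}+(\Delta_n/\log n)^{s/\beta}\bigr).
\]
By the last step in the proof of Theorem~\ref{theo:low}, no estimator has an error $o_P((\Delta_n/\log n)^{s/\beta})$ on the whole class.
\end{rem}

\section{Discussion and examples}\label{sec:disc}

\subsection{A comparison of the conditions}
In terms of the mesh, \eqref{cond} reads
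\[
\Delta_n=o\bigl(n^{-\beta/(2s+\beta)}(\log n)^{2s/(2s+\beta)}\bigr).
\]
B\"ucher and Vetter (2013) assume a L\'evy density which is bounded together with its gradient. Their bias formula (Remark 4.4 there) also involves integrals of these functions along half-lines, which up to sign are first and second derivatives of $U$. If these integrals are bounded, for $U$ and for its margins, then Assumption~\ref{ass}(i) holds with $s=2$. The table lists the sequences $r_n$ for which $\Delta_n=o(r_n)$ is required when $s=2$.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\beta=2$ & $\beta=1$ & $\beta=1/2$\\
\hline
B\"ucher and Vetter (2013), $d=2$ & $n^{-1/3}$ & $n^{-1/3}$ & $n^{-1/3}$\\
Nickl et al.\ (2016), $d=1$ & $n^{-1/3}$ & $n^{-1/3}$ & $n^{-1/3}$\\
Exact condition, any $d$ & $n^{-1/3}\log^{2/3}n$ & $n^{-1/5}\log^{4/5}n$ & $n^{-1/9}\log^{8/9}n$\\
\hline
\end{tabular}
\end{center}
For $s>2$ the gain over $n^{-1/3}$ is polynomial also in the presence of a Brownian part. Nickl et al.\ (2016) treat in addition a weighted distribution function across the origin, which we do not consider.

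\subsection{Examples}
Stable margins coupled by a Clayton copula have tail integrals
\[
U_I(x)=\Bigl(\sum_{i\in I}(c_ix_i^{\alpha_i})^{\vartheta}\Bigr)^{-1/\vartheta},\qquad c_i,\vartheta>0,\quad 0<\alpha_i<2 .
\]
This family contains the model simulated by B\"ucher and Vetter (2013). It has no second moments, and it satisfies Assumption~\ref{ass} with $\beta=2$ for every $s>1$. Theorems~\ref{theo:U} and~\ref{theo:G} thus apply, with or without a Brownian part, as soon as $\Delta_n\le n^{-\eps}$ for some $\eps>0$.

Independent components with smooth margins are covered as well. Here $U_I=0$ for $|I|\ge2$ and $\nu$ has no density. This is the null hypothesis in a test for independence.

Finally, $\Phi$ is bounded for a compound Poisson process with drift. Lemma~\ref{lem:band} then gives $\hat h_n=1/n$ with probability tending to one. By \eqref{expansion}, the conclusion of Theorem~\ref{theo:U} holds under Assumption~\ref{ass}(i) and \eqref{HF} alone.

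\section{Conclusions}\label{sec:conc}

For equidistant high-frequency observations of a L\'evy process, \eqref{cond} is the exact condition under which tail integrals and Pareto--L\'evy copulas admit centered Gaussian limits at the rate $k_n^{-1/2}$. The results are asymptotic. We have not optimized the bound on $\kappa$, and the choice of $\tau_n$ in finite samples needs a separate study. Our proofs also rely on independent and identically distributed increments. The exact conditions for the irregular sampling schemes and time-varying volatilities considered by B\"ucher and Vetter (2013) remain open.

\appendix
\section{Appendix}

We drop the index $n$ from $\Delta_n$, $k_n$, $m_n$, $\tau_n$ and $\hat h_n$, take $n$ large, and assume $\eta\le1$ without loss of generality. Note that $m\to\infty$ and $m\le\sqrt n$. Constants $C,c>0$ may depend on the process, on $d$, $s$ and $\eta$, and on $\chi$, $c_0$ and $\kappa$. They never depend on $n$ or on a bandwidth. Assumption~\ref{ass}(i) is in force up to the proof of Theorem~\ref{theo:low}.

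Integrable functions are identified with finite signed measures. For such a measure $\mu$, let $\|\mu\|$ be its total variation norm, $\F\mu(\xi)=\int e^{\ii\langle\xi,y\rangle}\mu(dy)$, and $\overline\mu(x)=\mu(\{y\ge x\})$ for $x\in[-\infty,\infty)^d$. Then
\begin{equation}\label{conv}
\overline{\mu*\mu'}(x)=\int\overline\mu(x-y)\,\mu'(dy),\qquad
\|\overline{\mu*\mu'}\|_\infty\le\|\overline\mu\|_\infty\|\mu'\| .
\end{equation}
Let $P$ be the law of $Y_1$, $\varphi=\F P=e^{\Delta\psi}$ and $D=n^{-1}\sum_j\delta_{Y_j}-P$, so that $\gamma_n=\sqrt k\,\Delta^{-1}\overline D$. Let $K=\F^{-1}\chi$ and $K_h=h^{-d}K(\cdot/h)$. The Schwartz function $K$ has integral one, and all its moments of positive order vanish.

We use two published maximal inequalities. A class $\mathcal G$ with envelope $f_0$ is of VC type if its covering numbers in $L^2(Q)$ at radius $\eps\|f_0\|_{Q,2}$ are at most $(A_0/\eps)^{v_0}$, for all $\eps\le1$ and all finitely supported probability measures $Q$. Here $A_0\ge e$ and $v_0\ge1$. The following bounds hold for pointwise measurable classes of VC type, with $C$ depending only on $A_0$ and $v_0$.

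First, if $\sup_{f\in\mathcal G}\int f^2dP\le\sigma^2\le\|f_0\|_{P,2}^2$, then by Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014),
\begin{equation}\label{max1}
\E\sup_{f\in\mathcal G}\Bigl|\sqrt n\int f\,dD\Bigr|\le C\bigl(\sigma\sqrt\ell+n^{-1/2}\|f_0\|_\infty\,\ell\bigr),\qquad \ell=\log(A_0\|f_0\|_{P,2}/\sigma).
\end{equation}
Second, if $\mathcal G$ consists of symmetric functions of two variables and $f_0=1$, then by Corollary 5.6 of Chen and Kato (2020) [see also Nolan and Pollard (1987)],
\begin{equation}\label{max2}
\E\sup_{f\in\mathcal G}\Bigl|\sum_{j\ne l}\iint f\,d(\delta_{Y_j}-P)\,d(\delta_{Y_l}-P)\Bigr|\le Cn .
\end{equation}
We apply these bounds to indicators of orthants, to differences of two such indicators, and to the functions $(y,z)\mapsto1_{\{y+z\ge x\}}$. These classes are pointwise measurable, and $A_0$ and $v_0$ depend only on $d$ by Theorem 2.6.7 of van der Vaart and Wellner (1996).

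\subsection{Auxiliary results}

The first lemma is a rough version of the small-time expansions of Figueroa-L\'opez and Houdr\'e (2009).

\begin{lem}\label{lem:time}
For $0<t\le1$ we have $\PP(|X_t|\ge\eta)\le Ct$ and $\sup_{x\in T_\eta}|\PP(X_t\ge x)-tU(x)|\le Ct^{3/2}$.
\end{lem}

\begin{proof}
Let $\eps=\eta/8$ and write $X=Z+N$, where the compound Poisson process $N$ collects the jumps with $|y|>\eps$. Then $Z$ is independent of $N$ and $\E|Z_t|^2\le Ct$. For real $\lambda$,
\[
\log\E e^{\lambda Z_t^{(i)}}\le Ct\bigl(|\lambda|+\lambda^2e^{\eps|\lambda|}\bigr)\le Cte^{2\eps|\lambda|}.
\]
Markov's inequality with $|\lambda|=(2\eps)^{-1}\log(1/t)$ gives $\PP(|Z_t|\ge\eta/2)\le Ct^2$. The first claim follows. Distinguishing between no jump, one jump and several jumps of $N$, we obtain uniformly on $T_\eta$
\[
\PP(X_t\ge x)=t\,\E\bigl[U(x-Z_t)1_{\{|Z_t|<\eta/2\}}\bigr]+O(t^2).
\]
Each $U_I$ is bounded and Lipschitz on $[\eta/2,\infty)^I$, and $\E|Z_t|\le C\sqrt t$. This proves the second claim.
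\end{proof}

If $x,x'\in T_\eta$ have the same set $I$ of finite coordinates, put $\varrho(x,x')=\sum_{i\in I}|U_i(x_i)-U_i(x_i')|$. Otherwise put $\varrho(x,x')=\infty$. The set $T_\eta$ is totally bounded for $\varrho$. Let
\[
\omega_n(r)=\sup\{|\gamma_n(x)-\gamma_n(x')|:x,x'\in T_\eta,\ \varrho(x,x')<r\}.
\]

\begin{lem}\label{lem:mod}
For $m^{-1/2}\le r\le1/2$ we have $\E\,\omega_n(r)\le C\sqrt{r\log(1/r)}$. Moreover, $\gamma_n\weak\mathbb B$ in $\ell^\infty(T_\eta)$, and the paths of $\mathbb B$ are uniformly $\varrho$-continuous.
\end{lem}

\begin{proof}
Let $f(y)=1_{\{y\ge x\}}-1_{\{y\ge x'\}}$ with $\varrho(x,x')<r$. By Lemma~\ref{lem:time} and $\Delta^{1/2}\le r$,
\[
\int f^2dP\le\sum_{i\in I}\bigl|\PP(Y_1^{(i)}\ge x_i)-\PP(Y_1^{(i)}\ge x_i')\bigr|\le C_1\Delta r=:\sigma^2 .
\]
The envelope $f_0=1_{\{|y|\ge\eta\}}+(C_1\Delta)^{1/2}$ satisfies $\sigma^2\le\|f_0\|_{P,2}^2\le C\Delta$. Dividing \eqref{max1} by $\sqrt\Delta$ gives
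\[
\E\,\omega_n(r)\le C\sqrt{r\log(1/r)}+Ck^{-1/2}\log(1/r).
\]
Since $k^{-1/2}\le r$, the first claim follows, and $\gamma_n$ is asymptotically equicontinuous. The summands of $\gamma_n(x)$ are bounded by $k^{-1/2}$. By Lemma~\ref{lem:time}, the covariances $\Delta^{-1}(\overline P(x\vee x')-\overline P(x)\overline P(x'))$ tend to $U(x\vee x')$. Lindeberg's theorem and Theorems 1.5.4 and 1.5.7 and Addendum 1.5.8 of van der Vaart and Wellner (1996) complete the proof.
\end{proof}

The next lemma takes the place of moment assumptions. From now on $J=2d+1$.

\begin{lem}\label{lem:D}
We have
\[
\|\overline D\|_\infty=O_P(n^{-1/2}),\qquad\|\overline{D*D}\|_\infty=O_P(n^{-1}),\qquad\|D^{*J}*K_{1/(4n)}\|=O_P(m^{-1}).
\]
\end{lem}

\begin{proof}
The first bound is \eqref{max1} with $f_0=\sigma=1$. For the second, write
\[
\overline{D*D}(x)=n^{-2}\sum_{j,l}\iint1_{\{y+z\ge x\}}\,(\delta_{Y_j}-P)(dy)\,(\delta_{Y_l}-P)(dz).
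\]
The diagonal contributes at most $4/n$, and \eqref{max2} applies to the rest.

For the third bound, let $D_0$ be the restriction of $D$ to $\{|y|\le1\}$. Both measures have norm at most $2$, and $\E\|D-D_0\|\le2\PP(|Y_1|>1)\le C\Delta$. Hence $\|D^{*J}-D_0^{*J}\|\le J2^{J-1}\|D-D_0\|=O_P(\Delta)$.

The function $f=D_0^{*J}*K_{1/(4n)}$ has the Fourier transform $(\F D_0)^J\chi(\cdot/(4n))$. All partial derivatives of $\F D_0$ are bounded by $2$. So every partial derivative of $\F f$ of order at most $d$ is bounded by $C|\F D_0|^{J-d}1_{\{|\xi|\le2n\}}$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|f\|^2\le C\int(1+|y|)^{2d}f(y)^2\,dy\le C\int_{\{|\xi|\le2n\}}|\F D_0(\xi)|^{2d+2}\,d\xi .
\]
Now $\F D_0(\xi)$ is a mean of $n$ independent centered variables bounded by $2$, so $\E|\F D_0(\xi)|^{2d+2}\le Cn^{-d-1}$. Therefore $\E\|f\|^2\le C/n$. Since $n^{-1/2}+\Delta\le2/m$, the claim follows.
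\end{proof}

We turn to the bandwidth. For all $h>0$,
\begin{equation}\label{Phi}
\tfrac17\,\Phi(h)\le\sup_{|\xi|\le1/h}\bigl(-\operatorname{Re}\psi(\xi)\bigr)\le2d^2\,\Phi(h).
\end{equation}
The upper bound follows from $1-\cos t\le2\wedge(t^2/2)$ and $|\langle\xi,y\rangle|\le d|\xi||y|$. For the lower bound, the average of $-\operatorname{Re}\psi$ over the cube equals
\[
\frac{\tr\Sigma}{6h^2}+\int\Bigl(1-\prod_{i=1}^d\frac{\sin(y_i/h)}{y_i/h}\Bigr)\nu(dy),
\]
and we apply $1-|\sin(t)/t|\ge(1\wedge t^2)/7$ to the coordinate of largest modulus.

\begin{lem}\label{lem:band}
With probability tending to one, the following statements hold.
\begin{itemize}
\item[(a)] Every $h\in[1/n,\Delta^{1/2}]$ with $4d^2\Delta\Phi(h)\le\kappa\log m$ is admissible. This includes $h=\Delta^{1/2}$.
\item[(b)] $\Delta\Phi(\hat h)\le7\log(2/\tau)$.
\end{itemize}
\end{lem}

\begin{proof}
On $\{|\xi|\le n\}$ the Fourier transform of $D^{*J}*K_{1/(4n)}$ is $(\hat\varphi_n-\varphi)^J$. By Lemma~\ref{lem:D}, $\sup_{|\xi|\le n}|\hat\varphi_n-\varphi|=O_P(m^{-1/J})$. As $\kappa<1/J$, we may work on the event where this supremum is at most $\tau/2$.

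For $h$ as in (a), \eqref{Phi} gives $|\varphi|\ge m^{-\kappa/2}\ge2\tau$ on $\{|\xi|\le1/h\}$, so $h$ is admissible. The value $\Delta^{1/2}$ qualifies because $\Delta\Phi(\Delta^{1/2})\le\Phi(1)$. Hence $\hat h$ is admissible, and $|\varphi|\ge\tau/2$ on $\{|\xi|\le1/\hat h\}$. The lower bound in \eqref{Phi} yields (b).
\end{proof}

The next lemma bounds the size and the spread of the deconvolution kernel. Put $w(\mu)=\int(1\wedge|y|^2)\,|\mu|(dy)$. Since $1\wedge|y_1+\dots+y_j|^2\le j\sum_l(1\wedge|y_l|^2)$, we have
\begin{equation}\label{w}
w(\mu_1*\dots*\mu_j)\le j\sum_{l=1}^jw(\mu_l)\prod_{l'\ne l}\|\mu_{l'}\| .
\end{equation}

\begin{lem}\label{lem:Q}
Let $0<h\le\Delta^{1/2}\le1$ and $A=\Delta\Phi(h)$. There is an integrable function $Q_h$ with $\F Q_h(\xi)=\chi(h\xi/2)/\varphi(\xi)$, and
\[
\|Q_h\|+\Delta^{-1}w(Q_h)\le Ce^{5d^2A}.
\]
\end{lem}

\begin{proof}
Write $\psi(\xi)=\ii\langle a_h,\xi\rangle+\psi_1(\xi)+\psi_2(\xi)$, where $a_h=a-\int_{\{h<|y|\le1\}}y\,\nu(dy)$ and
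\begin{align*}
\psi_1(\xi)&=-\tfrac12\langle\xi,\Sigma\xi\rangle+\int_{\{|y|\le h\}}\bigl(e^{\ii\langle\xi,y\rangle}-1-\ii\langle\xi,y\rangle\bigr)\nu(dy),\\
\psi_2(\xi)&=\int_{\{|y|>h\}}\bigl(e^{\ii\langle\xi,y\rangle}-1\bigr)\nu(dy).
\end{align*}
By the Cauchy--Schwarz inequality, $|a_h-a|^2\le\Phi(1)\Phi(h)$. Hence $w(\delta_{-\Delta a_h})\le C\Delta(1+A)$.

On the cube $\{|\zeta|\le1\}$, the partial derivatives of $\zeta\mapsto\Delta\psi_1(\zeta/h)$ of orders $1,\dots,d+3$ are bounded by $CA$. This follows by differentiation under the integral, because $|y/h|\le1$ there. Also $|e^{-\Delta\psi_1(\zeta/h)}|\le e^{2d^2A}$, by \eqref{Phi} and $\operatorname{Re}\psi_2\le0$. Let $f(\zeta)=\chi(\zeta/2)e^{-\Delta\psi_1(\zeta/h)}$, which is supported in the cube. Integrating by parts $d+3$ times gives
\[
|\F^{-1}f(y)|\le C(1+A)^{d+3}e^{2d^2A}(1+|y|)^{-d-3}.
\]
The function $\mu_1=h^{-d}(\F^{-1}f)(\cdot/h)$ therefore satisfies
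\[
\|\mu_1\|+h^{-2}w(\mu_1)\le C(1+A)^{d+3}e^{2d^2A}.
\]

Let $\lambda$ be the restriction of $\Delta\nu$ to $\{|y|>h\}$, so that $\|\lambda\|\le A$ and $w(\lambda)\le\Delta\Phi(1)$. Then $e^{-\Delta\psi_2}$ is the Fourier transform of $\mu_2=e^{\|\lambda\|}\sum_{j\ge0}(-\lambda)^{*j}/j!$. We have $\|\mu_2\|\le e^{2A}$, and by \eqref{w}
\[
w(\mu_2)\le e^Aw(\lambda)\sum_{j\ge1}j^2A^{j-1}/j!\le\Delta\Phi(1)(1+A)e^{2A}.
\]

Put $Q_h=\delta_{-\Delta a_h}*\mu_1*\mu_2$. By \eqref{w} and $h^2\le\Delta$, the quantity in the lemma is at most $C(1+A)^{d+4}e^{(2d^2+2)A}\le Ce^{5d^2A}$.
\end{proof}

\begin{lem}\label{lem:bias}
For $0<h\le1$ there is an integrable function $\nu_h$ with $\F\nu_h=\psi\,\chi(h\,\cdot)$, and $\|\overline{\nu_h}-U\|_{T_\eta}\le Ch^s$.
\end{lem}

\begin{proof}
Let $\eps=\eta/4$, let $\nu^\eps$ be the restriction of $\nu$ to $\{|y|>\eps\}$, and define $a_\eps$ as in the previous proof. By \eqref{LK},
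\begin{align*}
\nu_h=K_h*\nu^\eps&-\langle a_\eps,\nabla K_h\rangle+\tfrac12\sum_{i,l}\Sigma_{il}\,\partial_i\partial_lK_h-\|\nu^\eps\|K_h\\
&+\int_{\{|y|\le\eps\}}\bigl(K_h(\cdot-y)-K_h+\langle y,\nabla K_h\rangle\bigr)\,\nu(dy),
\end{align*}
where the integral converges in $L^1$. As $K$ is a Schwartz function, $K_h$ and its derivatives of order at most two have $L^1$-norm $O(h^s)$ on $\{|z|\ge\eta/2\}$. By Taylor's formula, the integrand in the last term has $L^1$-norm at most $C|y|^2h^s$ on $\{|z|\ge\eta\}$. Thus all terms except the first contribute $O(h^s)$ to $\overline{\nu_h}$ on $T_\eta$.

For $x\in T_\eta$, let $p_x$ be the Taylor polynomial of degree $\underline s$ of $z\mapsto U(x-z)$ at $0$. Then
\[
|\overline{\nu^\eps}(x-z)-p_x(z)|\le C|z|^s\qquad\text{for all }z\in\R^d .
\]
For $|z|\le\eta/2$ this follows from Assumption~\ref{ass}(i), since then $\overline{\nu^\eps}(x-z)=U(x-z)$. For other $z$ it holds because $\overline{\nu^\eps}$ and the coefficients of $p_x$ are uniformly bounded. Finally $\int p_xK_h=U(x)$, so \eqref{conv} gives $|\overline{K_h*\nu^\eps}(x)-U(x)|\le Ch^s$.
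\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}

The bound on $\hat h$ is Lemma~\ref{lem:band}(a) with $h=\max\{1/n,(4d^2L\Delta/(\kappa\log m))^{1/\beta}\}$, which is at most $\Delta^{1/2}$ for large $n$.

To prove \eqref{expansion}, we work on the event of Lemma~\ref{lem:band} and put $Q=Q_{\hat h}$. Lemmas~\ref{lem:Q} and~\ref{lem:bias} are deterministic, so they apply to the random bandwidth. By Lemma~\ref{lem:band}(b) and the choice of $\kappa$,
\begin{equation}\label{Lambda}
\|Q\|+\Delta^{-1}w(Q)\le C(2/\tau)^{35d^2}\le C\Lambda,\qquad\Lambda:=m^{1/(20d)}.
\end{equation}

\emph{Step 1: the logarithmic series.} We expand the logarithm in convolution powers, as Buchmann and Gr\"ubel (2003) did for compound Poisson laws. Let $\mu=D*Q$. Since $\F Q$ is supported in $\{|\xi|\le n\}$, we have $\mu^{*J}=D^{*J}*K_{1/(4n)}*Q^{*J}$. Lemma~\ref{lem:D} gives $\|\mu^{*J}\|=O_P(\Lambda^J/m)=o_P(1)$. We may therefore assume that $\|\mu^{*J}\|\le1/2$. Then $\sup|\F\mu|<1$, and
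\begin{equation}\label{geom}
\sum_{j\ge0}\|\mu^{*j}\|\le2\sum_{j=0}^{J-1}\|\mu\|^j\le C\Lambda^{J-1}.
\end{equation}
On the cube $\{|\xi|\le1/(2\hat h)\}$, which contains the support of $\chi(\hat h\,\cdot)$, we have $\hat\varphi_n=\varphi\,(1+\F\mu)$. By uniqueness of the continuous logarithm, $\log\hat\varphi_n=\Delta\psi+\sum_{j\ge1}(-1)^{j-1}(\F\mu)^j/j$ on this cube. Consequently,
\begin{equation}\label{decomp}
\hat\nu_n=\nu_{\hat h}+\Delta^{-1}D*W+R,\qquad W=K_{\hat h}*Q,\qquad
R=\frac1\Delta\sum_{j\ge2}\frac{(-1)^{j-1}}j\,K_{\hat h}*\mu^{*j},
\end{equation}
where the series converges in $L^1$.

\emph{Step 2: the nonlinear terms.} For $j\ge2$ we have $\mu^{*j}=(D*D)*Q*Q*\mu^{*(j-2)}$. By \eqref{conv}, \eqref{Lambda}, \eqref{geom} and Lemma~\ref{lem:D},
\[
\|\overline R\|_\infty\le C\Delta^{-1}\|\overline{D*D}\|_\infty\Lambda^{J+1}=O_P(k^{-1}\Lambda^{J+1}).
\]
Since $\Lambda^{J+1}\le m^{1/5}\le k^{1/5}$, we get $\sqrt k\,\|\overline R\|_\infty=o_P(1)$.

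\emph{Step 3: the linear term.} As in Nickl et al.\ (2016), this term is a smoothed empirical process. By \eqref{conv},
\[
\sqrt k\,\Delta^{-1}\overline{D*W}(x)=\int\gamma_n(x-y)W(y)\,dy .
\]
We have $\int W=1$. From \eqref{w}, \eqref{Lambda} and $w(K_{\hat h})\le C\hat h^2\le C\Delta$, we obtain $\|W\|\le C\Lambda$ and $w(W)\le C\Delta\Lambda$.

Let $r=m^{-1/5}$. If $x\in T_\eta$ and $|y|\le r$, then $x-y\in T_{\eta/2}$ and $\varrho(x,x-y)<Cr$. The mass of $|W|$ on $\{|y|>r\}$ is at most $r^{-2}w(W)$. With $\omega_n$ taken on $T_{\eta/2}$, it follows that
\[
\sup_{x\in T_\eta}\Bigl|\int\gamma_n(x-y)W(y)\,dy-\gamma_n(x)\Bigr|
\le C\Lambda\,\omega_n(Cr)+C\|\gamma_n\|_\infty\,r^{-2}\Delta\Lambda .
\]
By Lemma~\ref{lem:mod}, the first term is $O_P(\Lambda m^{-1/10}\sqrt{\log m})$. By Lemma~\ref{lem:D}, $\|\gamma_n\|_\infty=O_P(\Delta^{-1/2})$, so the second term is $O_P(\Lambda\Delta^{1/2}m^{2/5})=O_P(\Lambda m^{-1/10})$. Both are $o_P(1)$ because $\Lambda\le m^{1/20}$.

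Inserting Lemma~\ref{lem:bias} and Steps 2 and 3 into \eqref{decomp} proves \eqref{expansion}. \qed

\subsection{Proof of Theorem~\ref{theo:U}}

Let $p=2s/\beta\ge1$, and note that $\sqrt k\,n^{-s}\to0$. By Proposition~\ref{prop:exp} and Lemma~\ref{lem:mod}, it suffices to show that $k(\Delta/\log m)^p\to0$. Condition \eqref{cond} gives $n\Delta^{1+p}\le(\log n)^p$ for large $n$, and hence $\log(1/\Delta)\ge c\log n$. If $k\le\Delta^{-1/2}$, then $k\Delta^p\le\Delta^{1/2}$. Otherwise $m\ge\Delta^{-1/2}$, and so $\log m\ge(c/2)\log n$. In both cases
\[
k(\Delta/\log m)^p\le\Delta^{1/2}+Cb_n^2,
\]
which tends to zero. The last inequality uses only $\log(1/\Delta)\ge c\log n$, so it also gives the upper bound in Remark~\ref{rem:rate}. \qed

\subsection{Proof of Theorem~\ref{theo:G}}

We linearize directly, in the manner of Segers (2012) for ordinary copulas. This does not require $\hat U_n$ to be monotone. Fix $I$, and consider those $u\in S_\eta$ whose positive coordinates are indexed by $I$. All remainders below are uniform in $u$.

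Put $v=(1/u_i)_{i\in I}$ and $v_+=1+1/\eta$, and choose $\eta'>0$ with $U_i(\eta')\ge v_+$ for all $i$. Let $\hat\gamma_n=\sqrt k(\hat U_n-U)$. By the previous proof,
\begin{equation}\label{close}
\|\hat\gamma_n-\gamma_n\|_{T_{\eta'}}=o_P(1),\qquad\|\hat\gamma_n\|_{T_{\eta'}}=O_P(1).
\end{equation}
We take $\omega_n$ on $T_{\eta'}$, denote margins by a second index, and omit the arguments of $q$ and $\hat q$.

\emph{Step 1: the derivatives.} Let $F(v)=U_I(x)$ with $x_i=U_i^{-1}(v_i)$, so that $\Gamma(u)=F(v)$. By Assumption~\ref{ass}, $F$ is continuously differentiable on $(0,\infty)^I$, with
\[
\dot F_i(v)=\partial_iU_I(x)/U_i'(x_i)=-u_i^2\,\dot\Gamma_i(u).
\]
We have $0\le\dot F_i\le1$, because $0\le U_I(x)-U_I(x+te_i)\le U_i(x_i)-U_i(x_i+t)$ for $t>0$.

We claim that $\dot F_i$ is uniformly continuous on $E_{i,\delta}=\{v\in(0,v_+]^I:v_i\ge\delta\}$ for every $\delta>0$. On this set $x_i$ stays in a compact subset of $(0,\infty)$, so $|U_i'(x_i)|$ is bounded away from zero. Also $U_I(x)\le\min_lv_l$. For $0<t\le1$, the H\"older continuity of $\partial_iU_I$ gives
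\[
|\partial_iU_I(x)|\le\frac{U_I(x)-U_I(x+te_i)}t+Ct^{(s-1)\wedge1}\le\frac{\min_lv_l}t+Ct^{(s-1)\wedge1}.
\]
Hence $\dot F_i(v)\to0$ uniformly on $E_{i,\delta}$ as $\min_lv_l\to0$. So $\dot F_i$ extends continuously to the compact closure of $E_{i,\delta}$, and the claim follows.

\emph{Step 2: the margins.} By \eqref{close}, with probability tending to one, $\hat U_{n,i}(\eta')>1/\eta$ for all $i$. The function $\hat U_{n,i}$ is continuous and vanishes at infinity. On this event we therefore have $\eta'\le\hat q_i<\infty$ and $\hat U_{n,i}(\hat q_i)=v_i$. With $\hat v_i=U_i(\hat q_i)>0$, this reads
\[
\sqrt k\,(\hat v_i-v_i)=-\hat\gamma_{n,i}(\hat q_i).
\]
In particular, $\varrho(\hat q,q)=\sum_{i\in I}|\hat v_i-v_i|=O_P(k^{-1/2})$. Lemma~\ref{lem:mod} and \eqref{close} now give
\[
\hat\gamma_n(\hat q)=\gamma_n(q)+o_P(1),\qquad\sqrt k\,(\hat v_i-v_i)=-\gamma_{n,i}(q_i)+o_P(1).
\]

\emph{Step 3: conclusion.} By the mean value theorem, there is a point $v^*$ between $v$ and $\hat v$ such that
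\begin{align*}
\sqrt k\,(\hat\Gamma_n-\Gamma)(u)&=\hat\gamma_n(\hat q)+\sqrt k\,\bigl(F(\hat v)-F(v)\bigr)\\
&=\gamma_n(q)-\sum_{i\in I}\dot F_i(v^*)\,\gamma_{n,i}(q_i)+o_P(1).
\end{align*}
Consider the error $|\dot F_i(v^*)-\dot F_i(v)|\,|\gamma_{n,i}(q_i)|$. On $\{v_i\ge2\delta\}$ it is $o_P(1)$ by Step 1. On $\{v_i<2\delta\}$ it is at most $\omega_n(2\delta)$, because $\gamma_{n,i}(z)\to0$ as $z\to\infty$. Letting $n\to\infty$ and then $\delta\to0$, we see from Lemma~\ref{lem:mod} that $v^*$ may be replaced by $v$. There are finitely many sets $I$, so uniformly on $S_\eta$
\[
\sqrt k\,(\hat\Gamma_n-\Gamma)(u)=\gamma_n(q(u))+\sum_{i:\,u_i>0}u_i^2\,\dot\Gamma_i(u)\,\gamma_n(q(u_ie_i))+o_P(1).
\]
The leading term is the image of $\gamma_n$ under a bounded linear map from $\ell^\infty(T_{\eta'})$ to $\ell^\infty(S_\eta)$. Lemma~\ref{lem:mod} and the continuous mapping theorem finish the proof. \qed

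\subsection{Proof of Theorem~\ref{theo:low}}

We perturb a fixed L\'evy measure by oscillations which the increments cannot resolve, as is usual in deconvolution [Fan (1991), Neumann and Rei\ss{} (2009)]. To obtain a single process, we switch infinitely many perturbations on or off at random. This device is known from individual lower bounds in regression [Antos, Gy\"orfi and Kohler (2000)].

\emph{Step 1: the base process.} If $\beta<2$, let $\alpha=\beta$ and $\Sigma=0$. If $\beta=2$, let $\alpha=1$ and let $\Sigma$ be the identity matrix. Put
\[
\nu^0(dy)=\alpha(\alpha+1)\cdots(\alpha+d-1)\,(y_1+\dots+y_d)^{-\alpha-d}\,dy\quad\text{on }(0,\infty)^d .
\]
The tail integrals are $U^0_I(x)=(\sum_{i\in I}x_i)^{-\alpha}$. The triplet $(0,\Sigma,\nu^0)$ satisfies Assumption~\ref{ass}(i) and (ii), and also (iii) if $s>1$. Let $P^0_t$ be the law of this process at time $t$.

The law $P_t^0$ has as a convolution factor a translate of the law of $t^{1/\beta}S$, where $S$ is a fixed nondegenerate $\beta$-stable vector. This factor is $P^0_t$ itself if $\beta<2$, and the Gaussian part if $\beta=2$. The vector $S$ has a density, and translation is continuous in $L^1$. Hence there is a $c_1\in(0,1]$ such that
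\begin{equation}\label{shift}
\|P^0_t*(\delta_0-\delta_{he_1})\|\le1\qquad\text{whenever }0<h\le c_1t^{1/\beta}.
\end{equation}

\emph{Step 2: the perturbations.} Let
\[
M=M_n=\lceil\log_2n\rceil,\qquad h_n=\min\bigl\{c_1(\Delta_n/(2M))^{1/\beta},\,M^{-2}\bigr\}.
\]
If $h_n=M^{-2}$, then $\Delta_n\ge M^{-3}$. In either case,
\begin{equation}\label{sep}
\sqrt{k_n}\,h_n^s\ge\min\bigl\{c\,b_n,\ n^{1/2}M^{-2s-3/2}\bigr\},
\end{equation}
and the second entry tends to infinity. Fix a $C^\infty$ function $g$ with support in $(-1/2,1/2)$ and $g(0)=1$, and define
\[
g_n(z)=\binom{2M}M^{-1}\sum_{l=-M}^M(-1)^l\binom{2M}{M+l}\,g(z/h_n-l).
\]
The summands have disjoint supports, and the normalized coefficients are at most one in modulus. So $g_n(0)=1$ and $\|g_n^{(r)}\|_\infty\le\|g^{(r)}\|_\infty h_n^{-r}$ for all $r\ge0$. The support of $g_n$ lies in $[-2/M,2/M]$.

Choose $n_1<n_2<\dots$ with $b_{n_j}\to\limsup_nb_n$ and $2/M_{n_j}\le2^{-j-2}$. With $z_j=1+2^{-j}$, the functions $g_{n_j}(\cdot-z_j)$ are supported in disjoint subintervals of $(1,2)$. For $\eps\in(0,1]$ and $\theta\in\Theta=\{0,1\}^{\mathbb N}$ put
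\[
V_j(x)=\eps\,h_{n_j}^s\,g_{n_j}(x_1-z_j)\prod_{i=2}^dg(x_i-1),\qquad
\rho_j=(-1)^d\partial_1\cdots\partial_dV_j,\qquad\rho^\theta=\sum_j\theta_j\rho_j .
\]
The function $\rho^\theta$ vanishes outside $[1/2,2]^d$, and $|\rho^\theta|\le C\eps$ because $s\ge1$. We fix $\eps$ so small that $\nu^\theta=\nu^0+\rho^\theta$ is a positive measure for every $\theta$. Let $\PP_\theta$ refer to the process with triplet $(0,\Sigma,\nu^\theta)$.

On $(0,\infty)^d$ its tail integral is $U^\theta=U^0+\sum_j\theta_jV_j$, while $U_I^\theta=U_I^0$ for $|I|<d$. The derivatives of $V_j$ up to order $\underline s$ tend to zero uniformly as $j\to\infty$. Those of order $\underline s$ are $(s-\underline s)$-H\"older with a constant independent of $j$. The $V_j$ are supported in disjoint slabs, so the series converges in $C^{\underline s}$, and summation at most doubles the H\"older constant. Thus Assumption~\ref{ass}(i) holds for every $\theta$. Part (ii) holds because $\rho^\theta$ is a finite measure. If $d\ge2$ and $s>1$, then (iii) holds too, and $q_i(t)=t^{1/\alpha}$ for every $\theta$.

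\emph{Step 3: the $j$th perturbation is invisible at stage $n_j$.} Let $\theta^{(j)}$ be $\theta$ with its $j$th entry flipped. In this step $n=n_j$ and $h=h_n$. Up to a translation and a sign,
\[
\rho_j=\eps h^s\binom{2M}M^{-1}(\delta_0-\delta_{he_1})^{*2M}*f_h,\qquad f_h(y)=h^{-1}g'(y_1/h)\prod_{i=2}^dg'(y_i),
\]
and $\|f_h\|=\|g'\|^d$. We have $P_\Delta^0=(P^0_{\Delta/(2M)})^{*2M}$ and $\binom{2M}M\ge2^M\ge n$. By \eqref{shift},
\[
\|P_\Delta^0*\rho_j\|\le\frac Cn\,\bigl\|P^0_{\Delta/(2M)}*(\delta_0-\delta_{he_1})\bigr\|^{2M}\le\frac Cn .
\]
The measure $\rho^\theta$ has total mass zero and is carried by $\{|y|>1\}$. So the law of an increment under $\PP_\theta$ is $P^\theta_\Delta=P^0_\Delta*\exp(\Delta\rho^\theta)$, with the convolution exponential. It follows that
\[
P_\Delta^{\theta^{(j)}}-P_\Delta^\theta=\exp(\Delta\rho^\theta)*P_\Delta^0*\sum_{l\ge1}(\pm\Delta\rho_j)^{*l}/l!\,,
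\]
and this measure has norm at most $C\Delta\|P^0_\Delta*\rho_j\|\le C\Delta/n$. Hence the laws of $(Y_1,\dots,Y_{n_j})$ under $\theta$ and $\theta^{(j)}$ have total variation distance at most $C\Delta_{n_j}\to0$, uniformly in $\theta$.

\emph{Step 4: proof of (a) and (b).} Let $x^j=(z_j,1,\dots,1)$ and $u^j=(z_j^\alpha,1,\dots,1)$. Then $U^\theta(x^j)=U^0(x^j)+\eps\theta_jh_{n_j}^s$, and for $d\ge2$ this number equals $\Gamma^\theta(u^j)$. Define
\[
Z_j^\theta=\sqrt{k_{n_j}}\,(\tilde U_{n_j}-U^\theta)(x^j)\ \text{ in case (a)},\qquad
Z_j^\theta=\sqrt{k_{n_j}}\,(\tilde\Gamma_{n_j}-\Gamma^\theta)(u^j)\ \text{ in case (b)}.
\]
As functions of the data, $Z_j^{\theta^{(j)}}=Z_j^\theta\pm t_j$, where $t_j=\eps\sqrt{k_{n_j}}\,h_{n_j}^s$ and the sign depends only on $\theta_j$. By \eqref{sep}, $\liminf_jt_j>0$.

Let $d\theta$ be the uniform product measure on $\Theta$. It is invariant under each flip. Since $\sum_j\|\rho_j\|<\infty$, the law of the data is continuous in $\theta$ for the total variation norm, so the functions of $\theta$ below are measurable.

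Suppose that the assertion fails, so that for every $\theta$ the error process has a tight centered Gaussian limit with continuous paths. The points $x^j$ and $u^j$ tend to $(1,\dots,1)$. Hence $Z_j^\theta$ converges in law under $\PP_\theta$ to a centered, possibly degenerate, normal variable. Therefore $H_j(\theta):=\E_\theta\arctan Z_j^\theta\to0$ for every $\theta$. By invariance and dominated convergence,
\begin{equation}\label{flip}
\int|H_j(\theta^{(j)})-H_j(\theta)|\,d\theta\le2\int|H_j(\theta)|\,d\theta\to0 .
\end{equation}
On the other hand, Step 3 gives $H_j(\theta^{(j)})=\E_\theta\arctan(Z_j^\theta\pm t_j)+o(1)$. Since $\arctan$ is increasing, we have for every $B>0$
\[
|H_j(\theta^{(j)})-H_j(\theta)|\ge\frac{t_j\wedge1}{1+(B+1)^2}\,\PP_\theta(|Z_j^\theta|\le B)-o(1).
\]
By tightness, the left-hand side has a positive limit inferior for every $\theta$. By Fatou's lemma, this contradicts \eqref{flip}.

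\emph{Step 5: proof of (c).} Let $p_j(\theta)=\PP_\theta(|Z_j^\theta|\ge t_j/2)$. For any data, at least one of $|Z_j^\theta|$ and $|Z_j^{\theta^{(j)}}|$ is at least $t_j/2$. By Step 3, $p_j(\theta)+p_j(\theta^{(j)})\ge1-o(1)$ uniformly in $\theta$, and so $\liminf_j\int p_j\,d\theta\ge1/2$. By dominated convergence, there is a $\theta$ for which $p_j(\theta)$ does not tend to zero.

If $\limsup_nb_n=\infty$, then $t_j\to\infty$ by \eqref{sep}, and (c) follows. Without any condition on $b_n$, the same argument shows that the error under this $\theta$ is not $o_P(h_n^s)$. If $\Delta_n$ decays polynomially, then $h_n$ is of exact order $(\Delta_n/\log n)^{1/\beta}$, which gives the lower bound in Remark~\ref{rem:rate}. \qed

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Antos, A., Gy\"orfi, L. and Kohler, M. (2000). Lower bounds on the rate of convergence of nonparametric regression estimates. \emph{J. Statist. Plann. Inference} \textbf{83} 91--100.

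B\"ucher, A. and Vetter, M. (2013). Nonparametric inference on L\'evy measures and copulas. \emph{Ann. Statist.} \textbf{41} 1485--1515.

Buchmann, B. and Gr\"ubel, R. (2003). Decompounding: An estimation problem for Poisson random sums. \emph{Ann. Statist.} \textbf{31} 1054--1074.

Chen, X. and Kato, K. (2020). Jackknife multiplier bootstrap: Finite sample approximations to the $U$-process supremum with applications. \emph{Probab. Theory Related Fields} \textbf{176} 1097--1163.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.} \textbf{42} 1564--1597.

Cont, R. and Tankov, P. (2004). \emph{Financial Modelling with Jump Processes}. Chapman \& Hall/CRC, Boca Raton.

Duval, C. and Kappus, J. (2019). Adaptive procedure for Fourier estimators: Application to deconvolution and decompounding. \emph{Electron. J. Stat.} \textbf{13} 3424--3452.

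Eder, I. and Kl\"uppelberg, C. (2012). Pareto L\'evy measures and multivariate regular variation. \emph{Adv. in Appl. Probab.} \textbf{44} 117--138.

Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} \textbf{19} 1257--1272.

Figueroa-L\'opez, J. E. and Houdr\'e, C. (2009). Small-time expansions for the transition distributions of L\'evy processes. \emph{Stochastic Process. Appl.} \textbf{119} 3862--3889.

Jacod, J. and Rei\ss, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. \emph{Ann. Statist.} \textbf{42} 1131--1144.

Kallsen, J. and Tankov, P. (2006). Characterization of dependence of multidimensional L\'evy processes using L\'evy copulas. \emph{J. Multivariate Anal.} \textbf{97} 1551--1572.

Kl\"uppelberg, C. and Resnick, S. I. (2008). The Pareto copula, aggregation of risks, and the emperor's socks. \emph{J. Appl. Probab.} \textbf{45} 67--84.

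Neumann, M. H. and Rei\ss, M. (2009). Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli} \textbf{15} 223--248.

Nickl, R. and Rei\ss, M. (2012). A Donsker theorem for L\'evy measures. \emph{J. Funct. Anal.} \textbf{263} 3306--3332.

Nickl, R., Rei\ss, M., S\"ohl, J. and Trabs, M. (2016). High-frequency Donsker theorems for L\'evy measures. \emph{Probab. Theory Related Fields} \textbf{164} 61--108.

Nolan, D. and Pollard, D. (1987). $U$-processes: Rates of convergence. \emph{Ann. Statist.} \textbf{15} 780--799.

Palmes, C. (2014). Low frequency L\'evy copula estimation. arXiv:1409.8627.

Pruitt, W. E. (1981). The growth of random walks and L\'evy processes. \emph{Ann. Probab.} \textbf{9} 948--956.

Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. \emph{Bernoulli} \textbf{18} 764--782.

Steffen, M. F. (2023). Estimating a multivariate L\'evy density based on discrete observations. arXiv:2305.14315.

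van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

van Es, B., Gugushvili, S. and Spreij, P. (2007). A kernel type nonparametric density estimator for decompounding. \emph{Bernoulli} \textbf{13} 672--694.

\endgroup
\end{document}
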